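\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\title{Counting polynomial threshold functions by hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldi and Vershynin proved that the binary logarithm of the number of
polynomial threshold functions of low degree $d$ in $n$ variables is about
$n\binom{n}{\le d}$. We give a short, self-contained proof of their theorem, in
its full range and with a smaller error term. We write down a family of
threshold functions with integer coefficients, and one variance computation
shows that at least half of them are distinct. The proof uses no hyperplane
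arrangements, Littlewood--Offord inequalities or Reed--Muller codes.
\end{abstract}

\maketitle

\section{Introduction}

Let $T(n,d)$ be the number of functions $f\colon\{-1,1\}^n\to\{-1,1\}$ of the
form $f=\sgn p$, where $p$ is a real polynomial of degree at most $d$ with no
zero on the cube. We may take $p$ to be multilinear, that is, a combination of
the monomials $x^I=\prod_{i\in I}x_i$ with $|I|\le d$. The number of these
monomials is
\[
 D=\binom{n}{\le d}=\sum_{j=0}^d\binom nj .
\]
Logarithms are to base $2$, and $t_+=\max\{t,0\}$. Our purpose is to give a
simple proof of the following theorem.

\begin{theorem}[Baldi and Vershynin {\cite[Theorem 1.1]{BV}}]\label{thm:BV}
There is an absolute constant $C$ such that, for $n\ge2$ and
$1\le d\le n^{0.9}$,
\[
 \Big(1-\frac{C}{\log n}\Big)_+^{d}\,nD\;\le\;\log T(n,d)\;\le\;nD .
\]
\end{theorem}

(The positive part is implicit in \cite{BV}, where the lower bound is proved
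for $n$ larger than an absolute constant.)

\subsection*{Previous results}
The upper bound is classical, and the difficulty lies in the lower bound. For
$d=1$ it is due to Zuev \cite{Zuev}, who used Odlyzko's theorem on spans of
random sign vectors \cite{Odlyzko}. Kahn, Koml\'os and Szemer\'edi \cite{KKS}
sharpened it to $\log T(n,1)=n^2-n\log n+O(n)$, and a recent preprint of Xie
\cite{Xie} gives $T(n,1)\sim2\binom{2^n-1}{n}$. For general $d$, the best bound
before \cite{BV} was Saks's $\log T(n,d)\ge\binom n{d+1}$ \cite{Saks}. The
strongest general result is in a recent preprint of Anthony \cite{Anthony}:
uniformly for $1\le d\le n$,
\[
 \log T(n,d)=\Big(1-O\Big(\frac{\log^2n}{n}\Big)\Big)
 \log\Big[2\binom{2^n-1}{\le D-1}\Big],
\]
and the two logarithms differ by $O(n^2)$ when $2\le d\le10^{-4}n$.

The proofs in \cite{BV} and \cite{Anthony} both follow Zuev's scheme. Threshold
functions are the regions of a hyperplane arrangement, and an arrangement has at
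least as many regions as intersection subspaces. One must then find many sets of
vectors $(x^I)_{|I|\le d}$ whose span contains no further vector of this form.
Baldi and Vershynin do so by combining a theorem of Abbe, Shpilka and Wigderson
on Reed--Muller codes \cite{ASW} with the Littlewood--Offord lemma, treating
long and short linear relations separately. In the range of
Theorem~\ref{thm:BV}, Anthony uses estimates for the weight distribution of
Reed--Muller codes when $d\ge2$, and quotes \cite{KKS} when $d=1$.

\subsection*{What is new}
Our contribution is a proof that avoids this scheme altogether. Its only tools
are pairwise independence, orthogonality of monomials and Markov's inequality.
It gives the following explicit bound.

\begin{theorem}\label{thm:main}
Let $1\le d\le n$ and $s=\lceil\log D\rceil$. Then
\[
 \Big(1-\frac{3s+4}{n}\Big)_+^{d+1}\,nD\;\le\;\log T(n,d)\;\le\;nD .
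\]
\end{theorem}

This implies Theorem~\ref{thm:BV} with $C/\log n$ improved to $O(d\log n/n)$. It
gives $\log T(n,d)\sim nD$ for $d=o(\sqrt{n/\log n})$, where
Theorem~\ref{thm:BV} requires $d=o(\log n)$. It does not reach the finer
estimates of \cite{Anthony,KKS,Xie}. The proof occupies
Sections~\ref{sec:construction} and~\ref{sec:deduction}.
Section~\ref{sec:weights} records a by-product on bounded integer coefficients,
which addresses a question in \cite{BV}.

The idea is as follows. Take a polynomial $P$ with random integer coefficients,
and an odd modulus $q$. The points at which $q$ divides $P$ form a pairwise
independent sample of the cube, so the values of $P$ at these points usually
determine $P$. A threshold function with a few extra variables can record all
of these values exactly.

The ingredients are standard. Pairwise independence of random affine forms
modulo $q$ is the basic example of universal hashing, due to Carter and Wegman
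\cite{CW}; it was applied to random subset sums by Impagliazzo and Naor
\cite{IN}. Encoding an integer by extra variables with weights $1,2,4,\dots$ is
a familiar device in threshold logic. For the upper bound we use Chow's
argument \cite{Chow}.

\section{The construction}\label{sec:construction}

\begin{proposition}\label{prop}
Let $k,d,s$ be positive integers with $m:=\binom{k}{\le d}\le2^s$, and let $q$
be an odd positive integer with $q\le2^k/(2m^2)$. Then
\[
 T(k+s+1,\,d)\;\ge\;\tfrac12\,q^m .
\]
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of the $q^m$ polynomials
$P(x)=\sum_{|I|\le d}a_Ix^I$ in $k$ variables whose coefficients are integers
with $|a_I|<q/2$. For $P\in\mathcal P$ put
\[
 Z(P)=\{x\in\{-1,1\}^k:\ q\text{ divides }P(x)\}.
\]
Call $P$ \emph{good} if no nonzero real multilinear polynomial of degree at most
$d$ vanishes on all of $Z(P)$.

\medskip\noindent
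\emph{Step 1: distinct good polynomials give distinct threshold functions.}
As $y$ runs over $\{-1,1\}^s$, the affine function
\[
 L(y)=\tfrac12\,(1+y_1+2y_2+\dots+2^{s-1}y_s)
\]
runs over the integers in $(-2^{s-1},2^{s-1}]$. For $P\in\mathcal P$ and
$(x,y,z)\in\{-1,1\}^k\times\{-1,1\}^s\times\{-1,1\}$, define
\begin{equation}\label{eq:f}
 f_P(x,y,z)=\sgn\big(P(x)-qL(y)+z/2\big).
\end{equation}
Since $P(x)-qL(y)$ is an integer, the polynomial in \eqref{eq:f} has no zero on
the cube, so $f_P$ is counted by $T(k+s+1,d)$. For the same reason,
\begin{equation}\label{eq:detect}
 f_P(x,y,1)\ne f_P(x,y,-1)\quad\Longleftrightarrow\quad P(x)=qL(y).
\end{equation}

Suppose that $P,Q\in\mathcal P$ are good and $f_P=f_Q$. For $x\in Z(P)$, the
integer $P(x)/q$ has absolute value less than $m/2\le2^{s-1}$, so $P(x)=qL(y)$
for some $y$. By \eqref{eq:detect}, also $Q(x)=qL(y)$. Thus $P-Q$ vanishes on
$Z(P)$, and hence $P=Q$.

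\medskip\noindent
\emph{Step 2: at least half of the polynomials in $\mathcal P$ are good.}
Choose $P\in\mathcal P$ uniformly at random. Its coefficients are independent
and uniform modulo $q$. Let $x\ne x'$ be points of $\{-1,1\}^k$, say with
$x_i=1$ and $x_i'=-1$. If we fix all coefficients except $a_\emptyset$ and
$a_{\{i\}}$, then
\[
 P(x)=a_\emptyset+a_{\{i\}}+c,\qquad P(x')=a_\emptyset-a_{\{i\}}+c'
\]
for some fixed integers $c,c'$. As $q$ is odd, the pair $(P(x),P(x'))$ is
uniform modulo $q$. So the indicators $\xi_x$ of the events $x\in Z(P)$ are
pairwise independent, each with mean $1/q$.

Let $v(x)=(x^I)_{|I|\le d}\in\{-1,1\}^m$, and consider the real $m\times m$
matrix
\[
 G=\sum_{x\in Z(P)}v(x)v(x)^{\mathsf T},
 \qquad\text{with entries}\qquad
 G_{IJ}=\sum_{x\in\{-1,1\}^k}\xi_x\,x^Ix^J .
\]
Put $\mu=2^k/q$. Distinct monomials are orthogonal on the cube, so
$\E G=\mu\,\Id$. By pairwise independence,
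$\Var G_{IJ}=\sum_x\Var\xi_x\le\mu$. Writing $\|\cdot\|_F^2$ for the sum of the
squares of the entries of a matrix, we get
\[
 \E\,\|G-\mu\,\Id\|_F^2\le m^2\mu .
\]
If $P$ is not good, some unit vector $b\in\mathbb R^m$ is orthogonal to $v(x)$
for all $x\in Z(P)$. Then $Gb=0$, so
$\|G-\mu\,\Id\|_F\ge\|(G-\mu\,\Id)b\|_2=\mu$. By Markov's inequality,
\[
 \mathbb P(P\text{ is not good})\le\frac{m^2\mu}{\mu^2}
 =\frac{m^2q}{2^k}\le\frac12 .
\]
Together, the two steps give at least $q^m/2$ distinct functions $f_P$.
\end{proof}

\section{Proofs of the theorems}\label{sec:deduction}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $\varepsilon=(3s+4)/n$. We may assume that $\varepsilon<1$. Take
\[
 k=n-s-1,\qquad q=2^{n-3s-2}-1 .
\]
Then $m=\binom k{\le d}\le D\le2^s$, and $q$ is odd with
$2^{n-3s-3}\le q\le 2^{k-2s-1}\le2^k/(2m^2)$. Proposition~\ref{prop} gives
\[
 \log T(n,d)\ge(n-3s-3)m-1\ge(1-\varepsilon)\,nm .
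\]
It remains to compare $m$ with $D$. Since $D\ge2^d$, we have $d\le s$, so
$k-d\ge(1-\varepsilon)n$. Therefore
\begin{equation}\label{eq:m}
 m\ge\sum_{j=0}^d\frac{(k-d)^j}{j!}
 \ge(1-\varepsilon)^d\sum_{j=0}^d\frac{n^j}{j!}
 \ge(1-\varepsilon)^dD ,
\end{equation}
and $\log T(n,d)\ge(1-\varepsilon)^{d+1}nD$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For $n=1$ there are only $4=2^{nD}$ Boolean functions, so let $n\ge2$. An affine
change of variables lets us work on $\{0,1\}^n$. For $A\subseteq\{0,1\}^n$ put
\[
 c_I(A)=\sum_{x\in A}x^I\in\{0,1,\dots,2^{n-|I|}\}\qquad(|I|\le d).
\]
Let $A=\{x:p(x)>0\}$, where $p$ has degree at most $d$ and no zero on the cube.
Then $A$ is the unique maximizer of $\sum_{x\in B}p(x)$ over
$B\subseteq\{0,1\}^n$. This sum depends on $B$ only through the numbers
$c_I(B)$, so no other set has the same numbers $c_I$ as $A$. Hence
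\[
 T(n,d)\le(2^n+1)(2^{n-1}+1)^{D-1}
 \le\tfrac54\big(\tfrac34\big)^{D-1}2^{nD}\le2^{nD}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Since $D\le(n+1)^d$ and $d\le n^{0.9}$, there is an absolute constant $C$ such
that, for all $n\ge2$,
\[
 \varepsilon=\frac{3s+4}{n}\le\frac{3d\log(n+1)+7}{n}\le\frac{C}{2\log n}.
\]
Now apply Theorem~\ref{thm:main} and the inequalities
$(1-\varepsilon)_+^{d+1}\ge(1-\varepsilon)_+^{2d}\ge(1-2\varepsilon)_+^{d}$.
\end{proof}

\section{A by-product: bounded integer coefficients}\label{sec:weights}

Let $T_W(n,d)$ be the number of functions counted by $T(n,d)$ for which $p$ can
be taken multilinear, with integer coefficients of absolute value at most $W$.
Baldi and Vershynin \cite[Section 8.3.1]{BV} ask how large $T_W(n,d)$ is. They
also ask how large $W$ must be to obtain $2^{(1+o(1))n^{d+1}/d!}$ functions,
noting that this seems to be open even for $d=1$.

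\begin{corollary}
Let $1\le d\le n$ and $s=\lceil\log D\rceil$. Let $W$ be a positive integer and
put $w=\min\{\lfloor\log W\rfloor,n\}$. Then
\[
 w-(d+1)(3s+4)\;\le\;\frac{\log T_W(n,d)}{D}\;\le\;w+2 .
\]
\end{corollary}

\begin{proof}
The upper bound follows from $T_W(n,d)\le\min\{(2W+1)^D,2^{nD}\}$. For the lower
bound we may assume that $w>3s+4$. Apply the construction of
Proposition~\ref{prop} with $k=n-s-1$ and $q=2^{w-3s-2}-1$. Twice the polynomial
in \eqref{eq:f} has integer coefficients of absolute value at most
$2^sq\le W$, so $T_W(n,d)\ge q^m/2$. With $\varepsilon=(3s+4)/n$, inequality
\eqref{eq:m} gives $m\ge(1-d\varepsilon)D$. Since $0<w-3s-4\le n$,
\[
 \log T_W(n,d)\ge(w-3s-4)\,m\ge(w-3s-4-d\varepsilon n)\,D. \qedhere
\]
\end{proof}

For fixed $d$ we thus have
$\log T_W(n,d)=\big(\min\{\log W,n\}+O_d(\log n)\big)D$, uniformly in $W$. In
particular, $W=2^n$ suffices to obtain $2^{(1+o(1))n^{d+1}/d!}$ functions, and
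$W\le 2^{(1-\delta)n}$ does not for any fixed $\delta>0$. This concerns the
logarithm of the count; we make no claim about the coefficients needed for
almost all threshold functions.

\end{document}
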